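\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\noi}{\noindent}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Tree Unitarity and the Maximal Supersymmetry\\ of\\ Topologically Massive Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noi We determine how far topologically massive supergravity can be extended without losing its high energy behaviour. We consider local, ghost-free theories of gravity with finitely many particles in three-dimensional Minkowski space-time, whose four-point tree amplitudes grow at most linearly with the energy. If such a theory contains a particle of spin $3/2$ or more, we prove that it has exactly one massive graviton and no higher spins, and that every spin $3/2$ particle shares the mass and the helicity sign of the graviton. It follows that there are at most $\N=6$ Poincar\'e supersymmetries, as Bergshoeff, Hohm, Rosseel and Townsend expected. We show that the bound is attained. We also give one closed formula for the four-point amplitudes of all the bosons and fermions of the pure theories with $\N\le 6$.
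\end{abstract}

\section{Introduction}

\noi Gravity in three dimensions acquires a local degree of freedom when a Lorentz Chern-Simons term is added to the Einstein-Hilbert action \cite{DJT}. The resulting topologically massive gravity (TMG) describes one massive particle of helicity 2, whose energy is positive when Newton's constant is negative. Its interactions are unusually soft. Single Feynman diagrams for graviton scattering grow like a high power of the energy $E$, but their sum grows only like $E$ \cite{HHS,TGRET}. In three dimensions this is the growth of a theory with dimensionless couplings, and any faster growth leads to strong coupling at high energy. Following \cite{CLT}, we call this property tree unitarity. \\

\noi The $\N=1$ supersymmetric version of TMG is due to Deser and Kay \cite{DK}. Dereli and Yeti\c{s}mi\c{s}o\u{g}lu \cite{DY} gave it a torsion-constrained first order formulation and obtained its field equations with all fermionic terms. They ended by proposing the study of models with further terms in the action or with more supersymmetries. Many such models are known. There are curvature-squared extensions \cite{andringa}, minimal massive supergravity \cite{DGRS}, off-shell theories with $\N=2,3,4$ \cite{KLRST,KN,KNS}, and models with superconformal matter \cite{CN,nilsson,LS}. Bergshoeff, Hohm, Rosseel and Townsend \cite{BHRT} constructed linearized topologically massive supergravity with $\N=7$ and linearized new massive supergravity with $\N=8$. They expected, however, that $\N=6$ is the maximum for the non-linear topologically massive theory. We know of no proof of this. \\

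\noi Our purpose is to treat all local extensions at once, for vanishing cosmological constant. We allow any finite set of additional particles and interactions with any number of derivatives, and we make no assumption about superspace or auxiliary fields. We prove that tree unitarity forces the particles of spin $3/2$ and higher to be those of topologically massive supergravity. This gives $\N\le6$. We show that the $\N=1$ theory and a known $\N=6$ model are tree unitary, so the bound is sharp. We then find the complete four-point amplitude in closed form. \\

\noi Several ingredients are borrowed. Sum rules with positive terms have been used to constrain massive spin 2 particles in higher dimensions \cite{BHR,BH}, and recently also three-dimensional gravitons with two helicities \cite{curved}. Our high energy limit is an all-line shift \cite{CEK}, and one of our sum rules is a gravitational superconvergence relation of the kind studied in \cite{KKSZ}. Our power counting extends the argument behind the equivalence theorem of \cite{HHS,TGRET} to supergravity. \\

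\noi Section 2 sets up the kinematics. Section 3 begins with the examples, continues with the proof of the general result and ends with the four-point amplitude. Section 4 compares the results with earlier work and states their limits.

\section{Mathematical Preliminaries}

\subsection{Massive Particles}

\noi We represent a momentum by the quadratic polynomial
\begin{equation}
p(\zeta)=\tfrac12(p^1+ip^2)\zeta^2+p^0\zeta+\tfrac12(p^1-ip^2).
\end{equation}
Its discriminant is the squared mass, and the Lorentz group acts on $\zeta$ by M\"obius transformations. A root $x$ defines an eigenspinor $\lambda=(1,x)$ of $p^a\gamma_a$. The invariant product of two such spinors is $x_{ij}=x_i-x_j$.

A massive particle has a single helicity. We label it by its spin $h\ge0$ and a {\sl signed mass} $m$, so that the helicity is $h\,{\rm sgn}(m)$. We always choose the root at which $p'(x)=m$, so that
\begin{equation}
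p(\zeta)=m(\zeta-x)+\nu(\zeta-x)^2 . \label{p}
\end{equation}
The wave function of the particle is $\lambda^{\otimes 2h}$. In any covariant field the corresponding plane wave is, up to gauge, a polynomial in $p$ and $\lambda$ of degree $2h$ in $\lambda$. For real momenta the second root is $1/\bar x$, and the normalized wave function is obtained on multiplying by $|1-|x|^2|^{-h}$. We decompose all fields into real ones, so that every species is its own antiparticle.

\subsection{Four-Particle Kinematics}

\noi All momenta are incoming. We write $s,t,u$ for the discriminants of $p_1+p_2$, $p_1+p_3$, $p_1+p_4$. Let particles 1 and 2 be of species $\phi=(h,m)$, and particles 3 and 4 of species $\phi'=(h',m')$. In the frame where $p_1+p_2=a\zeta$ we have $s=a^2$, $x_2=-x_1$, $x_4=-x_3$ and
\begin{equation}
p_1=\frac{2m-a}{4x_1}\zeta^2+\frac a2\zeta-\frac{2m+a}{4}x_1,\quad
p_3=\frac{2m'+a}{4x_3}\zeta^2-\frac a2\zeta-\frac{2m'-a}{4}x_3 . \label{frame}
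\end{equation}
With $\xi=x_3/x_1$ this gives
\begin{equation}
t=m^2+m'^2-\frac{a^2}{2}+\frac{(2m-a)(2m'-a)}{4}\,\xi+\frac{(2m+a)(2m'+a)}{4\xi}, \label{t}
\end{equation}
and $u$ follows from $\xi\to-\xi$. A tree amplitude has the form
\begin{equation}
\M=x_{12}^{2h}\,x_{34}^{2h'}f(a,\xi),\qquad f(a,\xi)=f(a,-\xi)=f(-a,1/\xi), \label{f}
\end{equation}
with $f$ rational. The first symmetry is the statistics of particles 1 and 2. The second is the complex Lorentz transformation $\zeta\to-1/\zeta$.

For physical momenta $|x_1|^2=(a-2m)/(a+2m)$ and $|x_3|^2=(a+2m')/(a-2m')$, and the phase of $\xi$ measures the scattering angle. At high energy $|\xi|\to1$, and normalizing a leg of spin $h$ supplies a factor of order $a^{h}$. Growth no faster than $E$ at fixed angle therefore means
\begin{equation}
f(a,\xi)=O\big(a^{1-2h-2h'}\big). \label{decay}
\end{equation}
Since $f$ is rational, this holds for generic complex $\xi$ as well.

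\medskip

\noi For four equal signed masses we need a second description, in which crossing is manifest. We define
\begin{equation}
X_s=x_{12}x_{34},\quad X_t=x_{13}x_{42},\quad X_u=x_{14}x_{23},\qquad X_s+X_t+X_u=0 .
\end{equation}
At fixed generic $x_i$, momentum conservation consists of three linear equations for the four $\nu_i$. Its solutions form a line, which is swept out by
\begin{equation}
p_j=\sum_{i\ne j}y_{ij}\frac{(\zeta-x_i)(\zeta-x_j)}{x_{ji}},\qquad y_s+y_t+y_u=m . \label{y}
\end{equation}
Here $y_{ij}=y_{ji}$, $y_{12}=y_{34}=y_s$, $y_{13}=y_{24}=y_t$ and $y_{14}=y_{23}=y_u$. The shift $y\to y+\kappa X$ does not change the momenta. Its invariants are
\begin{equation}
A=y_uX_t-y_tX_u,\quad B=y_sX_u-y_uX_s,\quad C=y_tX_s-y_sX_t ,
\end{equation}
and they obey $B=A+mX_u$ and $C=A-mX_t$. We use $A=x_{13}x_{14}(\nu_1x_{12}-m)$ as the coordinate on the line. A cyclic permutation of particles $2,3,4$ permutes $(A,B,C)$ and $(X_s,X_t,X_u)$ cyclically. The exchange $3\leftrightarrow4$ fixes $A$ and sends $(X_s,X_t,X_u)$ to $-(X_s,X_u,X_t)$.

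In the frame (\ref{frame}) we have $X_s=4x_1x_3$, $X_t=(x_1-x_3)^2$ and $X_u=-(x_1+x_3)^2$. With $R=x_3^2-x_1^2$ the two descriptions are related by
\begin{equation}
R^2=-X_tX_u,\qquad a=\frac{2A}{R},\qquad X_s\,\xi^{\pm1}=X_t-X_u\pm2R . \label{dict}
\end{equation}
These relations hold in every frame, and the sign of $R$ is immaterial by (\ref{f}). The fixed angle limit is $A\to\infty$ at fixed $X$.

\section{Tree Unitary Supergravity Theories in 3-Dimensions}

\noi We consider theories with the following three properties.
\begin{enumerate}
\item[(i)] The action is a real, local and generally covariant functional of the co-frame and finitely many other fields. It has a Minkowski vacuum. Its cubic and quartic vertices are polynomials of arbitrary degree in the momenta.
\item[(ii)] There are finitely many particle species, with no ghosts or tachyons. Between on-shell vertices the propagator is a rational function of the momentum $q$, with simple poles of positive residue on the mass shells. Massless particles, if any, are ordinary scalars and spinors. The only other singularity is at $q^2=0$ and comes from non-propagating gauge fields. These are the metric, and possibly gravitini and Chern-Simons vectors. Their propagators are of order $1/q$, apart from the Einstein propagator with a Newton constant $G\ne0$ of either sign.
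\item[(iii)] The two-to-two tree amplitudes of massive particles are $O(E)$ at fixed generic angle.
\end{enumerate}

\subsection{Topologically Massive Supergravity}

\noi We first show that this class contains the theories of interest. Consider conformal supergravity, with Chern-Simons kinetic terms for the metric, the gravitini and any vector fields. Couple it superconformally to scalars $Z$ and spinors $\Psi$ with ordinary kinetic terms and polynomial interactions. We claim that (iii) holds in every Minkowski vacuum with constant $Z$.

We assign the dimensions $d=0,\frac12,1$ to the metric, gravitini and vectors, and $d=\frac12,1$ to $Z$ and $\Psi$. A vertex joining fields of dimensions $d_i$ is then $O(E^{3-\sum d_i})$. We fix the gauge by making the gauge fields transverse, the metric fluctuation traceless and the gravitini $\gamma$-traceless. At $Z=0$ the kinetic operator is homogeneous and invertible for $q^2\ne0$, and the expectation value only adds terms of lower order. At fixed angle the propagator between fields of dimensions $d$ and $d'$ is therefore $O(E^{d+d'-3})$. Every four-point tree diagram is thus $O(E)$, provided that the external wave functions are $O(E^{d-1/2})$.

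This can be arranged, because the sum of the diagrams does not change under linearized gauge transformations of the external legs. Scalars are $O(1)$ and spinors are $O(E^{1/2})$, as required. Modulo gauge, the three kinds of gauge field have the wave functions $\varepsilon_a\varepsilon_b$, $\varepsilon_a\psi$ and $\varepsilon_a$. Here $\psi=O(E^{1/2})$ solves the Dirac equation, and
\begin{equation}
\varepsilon_a=p_a/|m|\pm in_a+O(E^{-1}),
\end{equation}
where $n$ is the unit spatial vector orthogonal to the momentum. The terms containing $p_a$ are gauge transformations. After removing them the vector is $O(1)$. For the other two fields we use
\begin{equation}
n_an_b=\eta_{ab}+p_{(a}k_{b)}+O(E^{-2}),\qquad n_a\psi=\gamma_a(n^b\gamma_b\psi)+p_a\epsilon+O(E^{-1/2}),
\end{equation}
with suitable $k=O(E^{-1})$ and $\epsilon=O(E^{-1/2})$. The first terms on the right are a Weyl transformation and a special supersymmetry transformation. Removing them as well leaves a metric of order $E^{-1}$ and a gravitino of order $E^{-1/2}$. All these transformations shift $Z$ by at most $O(1)$ and $\Psi$ by at most $O(E^{1/2})$. This proves the claim.

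\medskip

\noi {\sl Case: $\N=1$}

\medskip

\noi When its torsion constraint is solved, the action of \cite{DY} at zero cosmological constant is that of \cite{DK}. Its Chern-Simons part is the action of conformal supergravity \cite{vN}. Its Einstein part is the gauge fixed action of one conformally coupled scalar multiplet, which has the ordinary sign for $G<0$. Hence this theory is tree unitary, and so is its bosonic truncation, TMG.

\medskip

\noi {\sl Case: $\N=6$}

\medskip

\noi Chu and Nilsson \cite{CN} coupled $\N=6$ conformal supergravity, with gauge group $SU(4)\times U(1)$, to matter multiplets that contain four complex scalars and four complex spinors each. We take four multiplets and set the flavour structure constants to zero. Then $Z$ is a complex $4\times4$ matrix, and the potential given in eq.~(1.3) of \cite{nilsson} is proportional to
\begin{equation}
5T_1^3-24T_1T_2+16T_3,\qquad T_k={\rm tr}(ZZ^\dagger)^k .
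\end{equation}
It vanishes together with its first derivatives when $Z$ is a non-zero multiple of the unit matrix, so this is a Minkowski vacuum. Vacua with several equal expectation values were studied in \cite{nilsson}.

In the off-shell formulation \cite{NT}, the variations of the fermions in a constant flat background are proportional to the two auxiliary scalars of the Weyl multiplet. So are the $R$-symmetry terms in the supersymmetry algebra. Both scalars belong to the ${\bf 15}$ of $SU(4)$, so they vanish in our vacuum, which preserves a diagonal $SU(4)$. The vacuum therefore has $\N=6$ Poincar\'e supersymmetry.

Of the 32 real scalars, one is removed by Weyl symmetry and 16 make all the vectors massive. Of the 32 real spinors, 6 are removed by special supersymmetry. The particles are the graviton, 16 vectors, 15 scalars, 6 massive gravitini and 26 spinors. These 64 states are exactly the multiplet generated from the graviton, whose norm is positive since the conformal coupling gives $G<0$. The model thus satisfies (i)--(iii).

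\subsection{General Extensions}

\noi We now state the main result. {\sl Suppose that a theory satisfies {\rm(i)--(iii)} and contains a massive particle with $h\ge3/2$. Then:}
\begin{enumerate}
\item[(A)] {\sl No particle has $h>2$.}
\item[(B)] {\sl Exactly one species has $h=2$, and $G<0$.}
\item[(C)] {\sl Every particle with $h=3/2$ has the signed mass $\mu$ of this graviton.}
\item[(D)] {\sl The four-graviton amplitude is that of TMG with the same $G$ and $\mu$.}
\item[(E)] {\sl If the vacuum is invariant under the $\N$-extended Poincar\'e superalgebra, with or without central charges, then $\N\le6$.}
\end{enumerate}
The proof has three steps. We first write down the most general poles of the amplitude. We then derive sum rules for the scattering of identical particles. Finally we derive a sum rule that compares different species.

\medskip

\noi Let us begin with the $s$-channel diagrams for $\phi\phi\to\phi'\phi'$. By rotation invariance, the part of the incoming vertex with angular momentum $J$ is $x_1^{2h-J}v_J(a)$. Here $v_J$ is a vector of polynomials, with one entry for each exchanged field component. For $m>0$ a pair at threshold has $x_1=0$ and $J=2h$, so $J$ is counted in the same sense as helicity. Only even $J$ occur, by (\ref{f}).

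Since the action is real, the outgoing vertex is the complex conjugate of such an expression when the momenta are physical. The outgoing momentum $-p_3$ has the root $1/\bar x_3$, and conjugation takes its spinor to $(1,x_3)/x_3$. Up to a constant phase, which we drop, the outgoing vertex is therefore $x_3^{2h'+J}\bar v'_J(a)$, where the bar conjugates the coefficients of the polynomials. The $s$-channel contribution to $f$ is
\begin{equation}
\sum_J\xi^J\,\bar v'_J(a)\,\Delta_J(a)\,v_J(a), \label{exch}
\end{equation}
with a propagator $\Delta_J(a)$ that is Hermitian for real $a$. This is an identity of rational functions, so it also holds below threshold. By (ii) and (\ref{f}) its polar part in $a$ is
\begin{equation}
f_{\rm pol}=\gamma\frac{(\xi-\xi^{-1})^2}{a^2}+\beta\frac{\xi^2-\xi^{-2}}{a}
+\sum_k\frac{\rho_k}{2M_k}\bigg(\frac{\xi^{J_k}}{a-M_k}-\frac{\xi^{-J_k}}{a+M_k}\bigg), \label{pol}
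\end{equation}
where
\begin{equation}
\rho_k=v_k(\phi)\,\overline{v_k(\phi')}. \label{rho}
\end{equation}
The sum runs over the particles of even spin $J_k$ and signed mass $M_k$, and $v_k(\phi)$ is the coupling of particle $k$ to the pair $\phi\phi$. A scalar contributes $\rho_k/(a^2-M_k^2)$, and $M_k=0$ is allowed in that case. For $\phi=\phi'$ all the $\rho_k$ are non-negative.

The first term of (\ref{pol}) is the equivalence principle \cite{weinberg}. At $a=0$ the exchanged momentum vanishes. A constant metric perturbation is a linear change of coordinates, so it couples to $p_ap_b$ for every particle. The Einstein propagator then gives
\begin{equation}
(p_1\cdot p_3)^2-m^2m'^2=\tfrac14m^2m'^2(\xi-\xi^{-1})^2 .
\end{equation}
We rescale the wave function of each species so that its $J=2$ coupling to this perturbation equals one. Then $\gamma$ is a positive multiple of $G$, the same for all $\phi$ and $\phi'$. The second term of (\ref{pol}) is the only simple pole with $|J|\le2$ that (\ref{f}) allows. We leave $\beta$ arbitrary.

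\medskip

\noi Now let $\phi'=\phi$ with $h\ge3/2$. At fixed $X$ the amplitude is rational in $A$ and is $O(A^{1-4h})$. It therefore equals the sum of its polar parts,
\begin{equation}
\M=P_s+P_t+P_u,\qquad P_s=X_s^{2h}f_{\rm pol}, \label{sum}
\end{equation}
where $P_t$ and $P_u$ follow by cyclic permutation. In particular all contact terms have dropped out. We put
\begin{equation}
X_s=\delta,\quad X_t=1-\frac\delta2,\quad X_u=-1-\frac\delta2,\quad A=z+m,\quad B=z-\frac{m\delta}{2}
\end{equation}
and expand in $\delta$. The denominators are monic polynomials in $z$ with coefficients polynomial in $\delta$, so this expansion commutes with the expansion at large $z$. Each order in $\delta$ of (\ref{sum}) must be $O(z^{1-4h})$.

By the cyclic image of (\ref{dict}), particle $k$ contributes to $4P_t$ the term
\begin{equation}
\rho_kX_t^{2h}R_t^2\,\frac{c_k+Bd_k}{B^2-M_k^2R_t^2/4},\qquad
c_k=\frac{\xi_t^{J_k}+\xi_t^{-J_k}}{2},\quad d_k=\frac{\xi_t^{J_k}-\xi_t^{-J_k}}{M_kR_t},
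\end{equation}
where $R_t^2=-X_uX_s=\delta+\delta^2/2$ and $X_t\xi_t^{\pm1}=X_u-X_s\pm2R_t$. For scalars $d_k=0$. The functions $c_k$ and $d_k$ are even in $R_t$, hence regular in $\delta$. At $\delta=0$ they equal $1$ and $-4J_k/M_k$. Expanding the denominator gives
\begin{equation}
4P_t=\delta\bigg(\frac{r_0}{z^2}+\dots\bigg)+\delta^2\bigg(\frac{r_2}{4z^4}+\frac{mr_0-r_1}{z^3}+\dots\bigg)+O(\delta^3), \label{Pt}
\end{equation}
with
\begin{equation}
r_0=\sum_k\rho_k,\qquad r_1=\sum_k\rho_kJ_kM_k,\qquad r_2=\sum_k\rho_kM_k^2 .
\end{equation}
The dots stand for a multiple of $1/z$ in the first bracket, and for multiples of $1/z$ and $1/z^2$ in the second. The terms with $\gamma$ and $\beta$ contribute only to the dots.

The exchange $3\leftrightarrow4$ gives $P_u(\delta)=(-1)^{2h}P_t(-\delta)$. Thus $P_t+P_u$ is twice the odd part of $P_t$ when $2h$ is odd, and twice the even part when $2h$ is even. In the $s$-channel we choose $R=1+O(\delta^2)$, so that $\xi=4/\delta+O(\delta)$. An exchange of spin $J$ then contributes to $P_s$ at order $\delta^{2h-J}$.

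\medskip

\noi {\sl Case: $h>2$}

\medskip

\noi We take $\phi$ of maximal spin. Every exchanged spin is at most $h$, so $P_s=O(\delta^3)$. If $2h$ is odd, the coefficient of $\delta/z^2$ in (\ref{sum}) gives $r_0=0$. If $2h$ is even, the coefficient of $\delta^2/z^4$ gives $r_2=0$. In either case positivity shows that no massive particle is exchanged.

The amplitude is then a polynomial in $A$ divided by $A^2B^2C^2$. It decays at least like $A^{-9}$, so it vanishes identically. But the coefficient of $a^{-2}$ in (\ref{pol}) is $\gamma(\xi-\xi^{-1})^2$ plus a constant, and $\gamma\ne0$. This contradiction proves (A).

\medskip

\noi Only $J_k=0$ and $J_k=2$ remain. We write $\sum_0$ and $\sum_2$ for the corresponding sums. To leading order in $\delta$ we have $4P_s=\delta^{2h-2}U(z)$, where
\begin{equation}
U(z)=\frac{16\gamma}{(z+m)^2}+\frac{32\beta}{z+m}+\sum\nolimits_2\frac{16\rho_k}{M_k(z+m-M_k/2)} .
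\end{equation}
For a polynomial $g$, let $L[g]$ be the sum of the residues of $gU$. Then $L[z^j]$ is the coefficient of $z^{-j-1}$ in $U$ at large $z$. A factor $(z+m)^2$ eliminates both $\gamma$ and $\beta$:
\begin{equation}
L\big[(z+m)^2g\big]=4\sum\nolimits_2\rho_kM_k\;g\big(\tfrac12M_k-m\big). \label{L}
\end{equation}

\medskip

\noi {\sl Case: $h=3/2$}

\medskip

\noi The term of order $\delta$ in (\ref{sum}) must be $O(z^{-5})$. By (\ref{Pt}) this gives
\begin{equation}
L[z]=-2r_0,\qquad L[z^2]=L[z^3]=0 .
\end{equation}
Hence $L[z(z+m)^2]=-2m^2r_0$. Comparing with (\ref{L}) for $g=z$ we obtain
\begin{equation}
\sum\nolimits_2\rho_k(M_k-m)^2+m^2\sum\nolimits_0\rho_k=0 . \label{rule32}
\end{equation}

\medskip

\noi {\sl Case: $h=2$}

\medskip

\noi The term of order $\delta^2$ must be $O(z^{-7})$, which gives
\begin{equation}
L[z^2]=-2(mr_0-r_1),\qquad L[z^3]=-\tfrac12r_2,\qquad L[z^4]=L[z^5]=0 .
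\end{equation}
We take $g=z^2(6z+4m)$, for which $(z+m)^2g=6z^5+16mz^4+14m^2z^3+4m^3z^2$. Then (\ref{L}) reads
\begin{equation}
-7m^2r_2-8m^3(mr_0-r_1)=\sum\nolimits_2\rho_kM_k(M_k-2m)^2(3M_k-2m).
\end{equation}
Inserting the definitions of $r_0,r_1,r_2$ and factorizing, we find
\begin{equation}
\sum\nolimits_2\rho_k(M_k-m)^2\big(3M_k^2-8mM_k+8m^2\big)+m^2\sum\nolimits_0\rho_k\big(7M_k^2+8m^2\big)=0 . \label{rule2}
\end{equation}
The quadratic factor in the first sum has negative discriminant. Every term of (\ref{rule32}) and (\ref{rule2}) is therefore non-negative. We conclude that for $h=3/2$ and $h=2$,
\begin{equation}
v_k(\phi)=0\quad\hbox{unless}\quad J_k=2\ \hbox{ and }\ M_k=m. \label{support}
\end{equation}

\medskip

\noi We turn to the comparison of two species, with $h,h'\ge3/2$. Let $F(a)$ be the coefficient of $\xi^2$ in the expansion of $f$ at large $\xi$, and define
\begin{equation}
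H(a)=\Big(1-\frac{a}{2m}\Big)^{2h-2}\Big(1-\frac{a}{2m'}\Big)^{2h'-2}F(a).
\end{equation}
By (\ref{t}), each crossed channel denominator is $\pm a^2\xi/4$ times a polynomial in $1/a$ and $1/\xi$ with constant term one. So $f$ has a joint expansion in these two variables, and $F$ inherits the bound (\ref{decay}). It follows that $H=O(a^{-3})$.

We claim that contact terms and crossed channel diagrams contribute only polynomials to $H$. To see this, put $\sigma=(2m-a)/x_1$ and $\tau=(2m'-a)x_3$. By (\ref{frame}), the momenta are polynomials in $a,\sigma,\tau,x_1,1/x_3$. The same is true of $\lambda_1,\lambda_2,\lambda_3/x_3$ and $\lambda_4/x_3$. Moreover $t$ and $u$ equal $\pm\sigma\tau/4$ plus a polynomial in $a$ and $x_1/x_3$. Expanding the denominators in inverse powers of $\sigma\tau$ therefore produces terms
\begin{equation}
x_3^{4h'}\,\sigma^j\,\tau^{j'}\,x_1^{\,l}\,x_3^{-l'}\times(\hbox{polynomial in }a),\qquad l,l'\ge0 .
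\end{equation}
Such a term contributes to $F$ when it is proportional to $x_1^{2h-2}x_3^{2h'+2}$. This requires $j=l-(2h-2)$ and $j'=l'-(2h'-2)$. Its poles at $a=2m$ and $a=2m'$ are then cancelled by the prefactor in $H$, which proves the claim.

The poles of $H$ thus come from (\ref{pol}) alone, and since $H$ vanishes at infinity,
\begin{equation}
H(a)=\frac{\gamma}{a^2}+\frac{c}{a}+\sum\nolimits_2\frac{g_k(\phi)\overline{g_k(\phi')}}{2M_k(a-M_k)},\qquad
g_k(\phi)=\Big(1-\frac{M_k}{2m}\Big)^{2h-2}v_k(\phi),
\end{equation}
for some constant $c$. The coefficient of $a^{-2}$ at infinity must vanish, which gives
\begin{equation}
\sum\nolimits_2g_k(\phi)\,\overline{g_k(\phi')}=-2\gamma . \label{univ}
\end{equation}
Setting $\phi'=\phi$ shows that $G<0$ and that a particle of spin 2 exists. Applying (\ref{univ}) to the pairs $\phi\phi$, $\phi\phi'$ and $\phi'\phi'$ gives $\sum_2|g_k(\phi)-g_k(\phi')|^2=0$. So the non-zero vector $g_k$ is the same for all particles of spin $3/2$ or $2$. By (\ref{support}) all these particles have one signed mass $\mu$. This proves (C).

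\medskip

\noi Let $W$ be the real vector space of spin 2 species. Their three-point amplitude is $T(\phi_1,\phi_2,\phi_3)(x_{12}x_{23}x_{31})^2$, where $T$ is trilinear and, by Bose symmetry, totally symmetric. We have just shown that $T(\phi,\phi,\cdot)$ is the same non-zero linear form $\theta$ for every unit vector $\phi\in W$. By polarization $T(\phi,\phi',\cdot)=(\phi\cdot\phi')\,\theta$. Choose $\chi$ with $\theta(\chi)\ne0$. If there were a unit vector $\phi$ orthogonal to $\chi$, we would get
\begin{equation}
\theta(\chi)=T(\phi,\phi,\chi)=T(\phi,\chi,\phi)=0 .
\end{equation}
Hence $W$ is one-dimensional, which completes (B).

By (\ref{support}), the only particle exchanged in graviton scattering is the graviton itself. By (\ref{univ}) its residue is
\begin{equation}
\rho=-32\gamma . \label{32}
\end{equation}
Two such amplitudes with the same $G$ and $\mu$ differ by a function with at most three simple poles in $A$. This function decays like $A^{-7}$, so it is zero. Since TMG belongs to our class, (D) follows.

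Finally, central charges generate orthogonal transformations of $W$, so they annihilate the graviton. The graviton therefore lies in a long multiplet, whose states have equal masses and helicities $j,j-\frac12,\dots,j-\frac\N2$. We choose the orientation so that $\mu>0$. Then $j=2$ by (A). If $\N\ge7$, the multiplet contains a state of helicity $-3/2$. Its signed mass is $-\mu$, which contradicts (C). This proves (E).

\subsection{The Complete Four-Point Amplitude}

\noi We call a theory of our class {\sl pure} if it meets three further conditions. Its particles form a single multiplet with the graviton at the top. Its non-propagating gauge fields are the metric and $\N$ gravitini. It has an $O(\N)$ symmetry that rotates the supercharges and fixes the metric. Both examples of Section 3.1 are pure; for $\N=6$ the reflection is charge conjugation. From now on $m=\mu$.

We collect the states of leg $i$ into a polynomial in odd variables $\eta_i^I$, $I=1,\dots,\N$. The constant term is the graviton, and each $\eta$ lowers the helicity by $1/2$. The amplitude is annihilated by the supercharges
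\begin{equation}
Q^I(\zeta)=\sum_i\Big[(\zeta-x_i)\frac{\partial}{\partial\eta_i^I}+\big(m+\nu_i(\zeta-x_i)\big)\eta_i^I\Big],
\end{equation}
each of which squares to $\sum_ip_i(\zeta)$. By the reflections in $O(\N)$ the amplitude is even in the $\eta^I$ for each $I$ separately.

For one value of $I$, the two coefficients of $Q(\zeta)$ are independent and anticommute. With $n$ legs their common kernel has dimension $2^{n-2}$, and half of it is even. Direct substitution shows that $e^{\Xi}$, with
\begin{equation}
\Xi=\sum_{i<j}\frac{y_{ij}}{x_{ij}}\,\eta_i\eta_j ,
\end{equation}
is annihilated exactly when $\sum_iy_{ij}=m$ and $\nu_j=\sum_iy_{ij}/x_{ji}$. For $n=3$ this gives $y_{ij}=m/2$. For $n=4$ it gives (\ref{y}). The line $y+\kappa X$ of all $y$ with the given momenta therefore labels the even invariants with constant term one.

On this line the quadratic equation
\begin{equation}
X_s\,y_ty_u+X_t\,y_uy_s+X_u\,y_sy_t=0 \label{conic}
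\end{equation}
selects two points. {\sl The four-point amplitude of a pure theory is the sum over these two points}
\begin{equation}
\M=-\gamma m^5\sum\frac{(X_sX_tX_u)^2\;\exp\big(\sum_{I=1}^{\N}\Xi^I\big)}{\J\;y_sy_ty_u\,(2y_s-m)(2y_t-m)(2y_u-m)}, \label{main}
\end{equation}
{\sl where $\J=y_sX_tX_u+y_tX_uX_s+y_uX_sX_t$ and $\Xi^I$ is $\Xi$ with $\eta_i=\eta_i^I$.} A sum of this type is familiar from the scattering equations \cite{CHY,GM}.

\medskip

\noi To prove (\ref{main}) we compare the growth and the poles of its two sides at fixed generic $X$. Both sides are supersymmetric and cyclically symmetric. For $K\subset\{1,\dots,\N\}$, let $\M_K$ be the coefficient of $\prod_{I\in K}\eta_1^I\eta_3^I$. An even invariant is fixed by its constant term and its $\eta_1\eta_3$ term. So the $\M_K$ determine all components, with coefficients polynomial in $A$.

The helicities in $\M_K$ add up to $8-|K|$, so (iii) gives
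\begin{equation}
\M_K=O\big(A^{|K|-7}\big). \label{MK}
\end{equation}
The right hand side of (\ref{main}) obeys the same bound, since each of its seven denominator factors is of order $A$ and its numerator contains $y_t^{|K|}$. It is regular at $\J=0$, because $2\J$ is the $\kappa$-derivative of (\ref{conic}) and so takes opposite values at the two roots. Its poles are thus at $y_s=m/2$, at $y=(m,0,0)$, and at the cyclic images of these points.

The solutions of (\ref{conic}) with $y_s=m/2$ are
\begin{equation}
y_t=\frac m4\Big(1-\frac1\xi\Big),\qquad y_u=\frac m4\Big(1+\frac1\xi\Big),\qquad a=m,
\end{equation}
and its image under $(a,\xi)\to(-a,1/\xi)$. At this point $y_ty_u=m^2R/(4X_s\xi)$, and differentiation along (\ref{conic}) gives $dA/dy_s=\J/A$. Hence $\J(2y_s-m)\simeq mR^2(a-m)/2$, and (\ref{main}) has the pole
\begin{equation}
-\frac{16\gamma X_s^4\,\xi^2}{m(a-m)}\,\exp\Big(\sum_I\Xi^I\Big).
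\end{equation}
Its constant term agrees with (\ref{pol}) and (\ref{32}). The true residue is obtained by joining two three-point amplitudes, each of which is a product over $I$. It is therefore also a product of factors $e^{\Xi^I}$. Setting $\eta_3=\eta_4=0$ leaves a three-point invariant, so these factors have $y_s=m/2$. The massive poles thus agree in all components.

Near $y=(m,0,0)$ we have $y_t\simeq AX_t/(2R^2)$, $y_u\simeq-AX_u/(2R^2)$ and $\J\simeq-mR^2$. The constant term of (\ref{main}) then behaves as $4\gamma X_s^2R^4/A^2$, which is the first term of $P_s$. Since $y_t$ vanishes there, its component $\M_K$ has at most a simple pole for $|K|=1$ and no pole for $|K|\ge2$. The true amplitude has the same pattern. Indeed the pair $(1,2)$ is odd under the reflections labelled by $K$, so it can exchange the metric only if $K$ is empty and a gravitino only if $|K|=1$.

The difference of the two sides of (\ref{main}) therefore has at most simple poles at $A=0$, $B=0$ and $C=0$. Its components with $|K|\le1$ decay faster than $A^{-3}$, so they vanish. Its components with $|K|\ge2$ have no pole at $A=0$. The whole difference is thus regular at $A=0$, and by cyclic symmetry at $B=0$ and $C=0$. Each component is then a polynomial in $A$. By (\ref{MK}) it tends to zero at infinity, because $|K|\le6$. This proves (\ref{main}).

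\medskip

\noi The formula gives an independent check on (E). Let $x_{12}$ and $x_{34}$ be of order $\epsilon$ at finite momenta, so that $s$ approaches the threshold $4m^2$. Then $\delta\sim\epsilon^2$ and $z\sim\epsilon$. One root of (\ref{conic}) makes a finite contribution. The other has $y_s\sim\epsilon$, $\J\sim\epsilon$ and $y_t\simeq-y_u\sim1/\epsilon$, and it contributes a term of order $\epsilon^{6-|K|}$ to $\M_K$. So (\ref{main}) develops a pole at threshold, which no local tree amplitude can have, as soon as $\N=7$.

\section{Conclusion}

\noi We have shown that locality, the absence of ghosts and tree unitarity fix the spin 2 and spin $3/2$ sector of any massive gravity theory in our class. There is one graviton, the Einstein-Hilbert term has the negative sign, and all particles of spin $3/2$ are degenerate with the graviton and spin in the same sense. The supersymmetry is then at most $\N=6$, and this value occurs.

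Let us compare this with earlier work. The model of \cite{DK,DY} has one supersymmetry and a given action. Our statements (A)--(E) hold for every action with the properties (i)--(iii). They show that any ghost-free local completion of the linearized $\N=7$ or $\N=8$ theories of \cite{BHRT} has an amplitude that grows at least like $E^2$, whatever finite set of particles is added. By (B) the same is true of new massive gravity \cite{BHT} itself. The four-graviton amplitude of TMG is known from Feynman diagrams and from the double copy \cite{HHS,CMR}. Here it is shown to be unique, and (\ref{main}) extends it to all states of the pure supergravity theories. We have not found this formula or the sum rules (\ref{rule32}) and (\ref{rule2}) in the literature. The $\N=6$ action is that of \cite{CN,NT}; we have only chosen its vacuum and analysed its scattering.

The result has three limits. First, it establishes the expectation of \cite{BHRT} among tree unitary theories, and it does not exclude effective theories with $\N\ge7$ and faster growth. Second, (E) does not cover the three-dimensional superalgebras in which $R$-symmetry generators appear non-centrally \cite{nahm}, although (A)--(D) still apply to theories with such a symmetry. Third, we have worked at zero cosmological constant.

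A natural next step is to find the analogues of (\ref{rule32}) and (\ref{univ}) for correlators in $AdS_3$, which would cover the cosmological theory of \cite{DY}. It would also be interesting to know whether (\ref{conic}) and (\ref{main}) extend to more than four particles.

\begin{thebibliography}{99}

\bibitem{DJT} S. Deser, R. Jackiw and S. Templeton, {\it Topologically massive gauge theories}, Ann. Phys. {\bf 140} (1982) 372.

\bibitem{HHS} Y.-F. Hang, H.-J. He and C. Shen, {\it Structure of Chern-Simons scattering amplitudes from topological equivalence theorem and double-copy}, arXiv:2110.05399.

\bibitem{TGRET} {\it Structure of Chern-Simons graviton scattering amplitudes from topological graviton equivalence theorem and double copy}, arXiv:2512.10870.

\bibitem{CLT} J. M. Cornwall, D. N. Levin and G. Tiktopoulos, {\it Derivation of gauge invariance from high-energy unitarity bounds on the S matrix}, Phys. Rev. D {\bf 10} (1974) 1145.

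\bibitem{DK} S. Deser and J. H. Kay, {\it Topologically massive supergravity}, Phys. Lett. B {\bf 120} (1983) 97.

\bibitem{DY} T. Dereli and C. Yeti\c{s}mi\c{s}o\u{g}lu, {\it The variational field equations of cosmological topologically massive supergravity}, arXiv:2007.09706.

\bibitem{andringa} R. Andringa, E. A. Bergshoeff, M. de Roo, O. Hohm, E. Sezgin and P. K. Townsend, {\it Massive 3D supergravity}, arXiv:0907.4658.

\bibitem{DGRS} N. S. Deger, M. Geiller, J. Rosseel and H. Samtleben, {\it Minimal massive supergravity}, arXiv:2206.00675; {\it Minimal massive supergravity and new theories of massive gravity}, arXiv:2312.12387.

\bibitem{KLRST} S. M. Kuzenko, U. Lindstr\"om, M. Ro\v{c}ek, I. Sachs and G. Tartaglino-Mazzucchelli, {\it Three-dimensional $\N=2$ supergravity theories: from superspace to components}, arXiv:1312.4267.

\bibitem{KN} S. M. Kuzenko and J. Novak, {\it Supergravity-matter actions in three dimensions and Chern-Simons terms}, arXiv:1401.2307.

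\bibitem{KNS} S. M. Kuzenko, J. Novak and I. Sachs, {\it Minimal $\N=4$ topologically massive supergravity}, arXiv:1610.09895.

\bibitem{CN} X. Chu and B. E. W. Nilsson, {\it Three-dimensional topologically gauged $\N=6$ ABJM type theories}, arXiv:0906.1655.

\bibitem{nilsson} B. E. W. Nilsson, {\it Critical solutions of topologically gauged $\N=8$ CFTs in three dimensions}, arXiv:1304.2270.

\bibitem{LS} F. Lauf and I. Sachs, {\it On topologically massive gravity with extended supersymmetry}, arXiv:1605.00103.

\bibitem{BHRT} E. A. Bergshoeff, O. Hohm, J. Rosseel and P. K. Townsend, {\it On maximal massive 3D supergravity}, arXiv:1007.4075.

\bibitem{BHR} J. Bonifacio, K. Hinterbichler and R. A. Rosen, {\it Constraints on a gravitational Higgs mechanism}, arXiv:1903.09643.

\bibitem{BH} J. Bonifacio and K. Hinterbichler, {\it Unitarization from geometry}, arXiv:1910.04767.

\bibitem{curved} {\it Massive graviton sum rules in curved spacetimes}, arXiv:2612.38006.

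\bibitem{CEK} T. Cohen, H. Elvang and M. Kiermaier, {\it On-shell constructibility of tree amplitudes in general field theories}, arXiv:1010.0257.

\bibitem{KKSZ} M. Kolo\u{g}lu, P. Kravchuk, D. Simmons-Duffin and A. Zhiboedov, {\it Shocks, superconvergence, and a stringy equivalence principle}, arXiv:1904.05905.

\bibitem{vN} P. van Nieuwenhuizen, {\it $D=3$ conformal supergravity and Chern-Simons terms}, Phys. Rev. D {\bf 32} (1985) 872.

\bibitem{NT} M. Nishimura and Y. Tanii, {\it $\N=6$ conformal supergravity in three dimensions}, arXiv:1308.3960.

\bibitem{weinberg} S. Weinberg, {\it Photons and gravitons in S-matrix theory: derivation of charge conservation and equality of gravitational and inertial mass}, Phys. Rev. {\bf 135} (1964) B1049.

\bibitem{CHY} F. Cachazo, S. He and E. Y. Yuan, {\it Scattering of massless particles in arbitrary dimension}, arXiv:1307.2199.

\bibitem{GM} Y. Geyer and L. Mason, {\it The polarized scattering equations for 6d superamplitudes}, arXiv:1812.05548.

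\bibitem{BHT} E. A. Bergshoeff, O. Hohm and P. K. Townsend, {\it Massive gravity in three dimensions}, arXiv:0901.1766.

\bibitem{CMR} M. Carrillo Gonz\'alez, A. Momeni and J. Rumbutis, {\it Massive double copy in three spacetime dimensions}, arXiv:2107.00611.

\bibitem{nahm} W. Nahm, {\it Supersymmetries and their representations}, Nucl. Phys. B {\bf 135} (1978) 149.

\end{thebibliography}

\end{document}
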